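\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\newcommand{\K}{\mathbb K}

\title{Engel words and explicit sandwiches in Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sandwich in a Lie algebra is an element $c$ with $(\ad c)^2=0$. Kostrikin's theory of $n$-Engel Lie algebras produces sandwiches by a descent through words of rapidly growing weight. We show that in characteristic zero, and in characteristic $p>(3n+1)/2$, no descent is needed: every element $(\ad x)^{n-1}y$ of an $n$-Engel Lie algebra is a sandwich. This is a special case of a vanishing theorem for commutators in which one element occurs many times, which we prove by finite differences. It follows that such an algebra has a series of verbal ideals with $n-1$ factors, each spanned by sandwiches. Finally, for every $n\ge3$ we show that $(\ad x)^{n-3}y$ need not be a sandwich in characteristic zero, so that our exponent is within one of the best possible.
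\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Engel's theorem states that a finite-dimensional Lie algebra is nilpotent if all its inner derivations are nilpotent. In infinite dimension the natural hypothesis is a uniform one. A Lie algebra $L$ is called \emph{$n$-Engel} if
\begin{equation}\label{eq:engel}
(\ad x)^n=0\qquad\text{for all }x\in L.
\end{equation}
These algebras arise in the restricted Burnside problem, and an early systematic study is due to Higgins \cite{Hig54}. Kostrikin \cite{Kos59,Kos90} proved that they are locally nilpotent in characteristic zero or $p>n$. Zelmanov \cite{Zel88} proved that they are nilpotent in characteristic zero; see \cite{VL25} for a recent account.

Both results depend on the existence of \emph{sandwiches}, that is, of elements $c$ such that
\begin{equation}\label{eq:sandwich}
(\ad c)^2=0,\qquad (\ad c)(\ad z)(\ad c)=0\quad\text{for all }z\in L.
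\end{equation}
When $2$ is invertible, the second condition follows from the first by expanding $\ad[c,[c,z]]$. A Lie algebra generated by finitely many sandwiches is nilpotent \cite{KZ90}. Sandwiches remain a basic tool in the subject, for instance in the work of d'Elb\'ee and Traustason \cite{dET26} on $\omega$-categorical Lie algebras.

The classical route from \eqref{eq:engel} to \eqref{eq:sandwich} is indirect. One repeatedly replaces an element by a longer commutator with a smaller index of ad-nilpotency. The word reached at the end depends on which intermediate words vanish in the given algebra, and its weight can be of the order of $(n-1)!$ before the last stage has begun. This leaves open whether short words suffice, and in particular whether the Engel word $(\ad x)^{n-1}y$, which measures the failure of the $(n-1)$-Engel identity, always takes sandwich values.

We answer this question affirmatively in characteristic zero and in characteristic $p>(3n+1)/2$. We have not found the result in the literature, nor the question recorded there as a formal problem. The result falls short of the main quantitative problem of the area, which is to determine the growth of the nilpotency class in Zelmanov's theorem. We obtain no new bound for that class. An exponential lower bound is due to Adian and Repin \cite{AR86}, and upper bounds for finitely generated Engel algebras are given in \cite{VZ93}.

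The paper is organised as follows. In Section~\ref{sec:prelim} we isolate the part of \eqref{eq:engel} that is needed, namely the identity at a single element together with its first linearisation. We encode it in an ideal of a polynomial ring in two variables. In Section~\ref{sec:main} we identify linear forms on the quotient ring with polynomial sequences. The linearised identity then says that such a sequence has two additional zeros, just outside the interval on which it was originally defined. Counting zeros gives the vanishing theorem, Theorem~\ref{thm:vanishing}, and the result on sandwiches, Theorem~\ref{thm:sandwich}. In Section~\ref{sec:examples} we show that the vanishing theorem is sharp for brackets of two elements, and that the exponent $n-1$ cannot be replaced by $n-3$. We do not know whether it can be replaced by $n-2$.

\section{Algebraic preliminaries}\label{sec:prelim}

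Throughout, $n\ge2$ and $\K$ is a field of characteristic zero or of characteristic
\begin{equation}\label{eq:char}
p>(3n+1)/2.
\end{equation}
Lie algebras are over $\K$ and may have infinite dimension.

\subsection{Engel derivations}

\begin{definition}\label{def:engel}
A derivation $D$ of a Lie algebra $L$ is an \emph{$n$-Engel derivation} if
\begin{equation}\label{eq:linearised}
D^n=0,\qquad \sum_{i=0}^{n-1}D^i(\ad y)D^{n-1-i}=0\quad\text{for all }y\in L.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:inner}
If $L$ is $n$-Engel, then $\ad x$ is an $n$-Engel derivation for every $x\in L$.
\end{lemma}

\begin{proof}
The operator $(\ad x+t\ad y)^n$ is a polynomial in $t$ of degree at most $n$ which vanishes on $\K$. Since $\K$ has more than $n$ elements, all its coefficients vanish. The first two are those in \eqref{eq:linearised}.
\end{proof}

In the polynomial ring $\K[a,b]$ we write $u=a+b$ and
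\[
g_a=\frac{u^n-a^n}{b}=\sum_{i=0}^{n-1}u^ia^{n-1-i},\qquad
g_b=\frac{u^n-b^n}{a}=\sum_{i=0}^{n-1}u^ib^{n-1-i}.
\]
Let $I$ be the homogeneous ideal
\begin{equation}\label{eq:ideal}
I=(a^n,\ b^n,\ g_a,\ g_b).
\end{equation}
It contains $u^n=a^n+bg_a$.

\begin{lemma}\label{lem:ideal}
Let $D$ be an $n$-Engel derivation of $L$. Let $a$ and $b$ act on $L\otimes L$ as $D\otimes1$ and $1\otimes D$, and let $\beta\colon L\otimes L\to L$ be the bracket. Then $\beta\circ u=D\circ\beta$, and $\beta$ vanishes on $I\cdot(L\otimes L)$.
\end{lemma}

\begin{proof}
The first assertion is the Leibniz rule. The elements $a^n$ and $b^n$ act as zero. By \eqref{eq:linearised},
\[
\beta\bigl(g_b\cdot(y\otimes z)\bigr)=\sum_{i=0}^{n-1}D^i[y,D^{n-1-i}z]=0 .
\]
The same holds for $g_a$ by antisymmetry.
\end{proof}

\subsection{Graded modules and strings}

By a \emph{graded module} we mean a finite-dimensional graded $\K[u]$-module $M=\bigoplus_{d\ge0}M_d$, where $u$ has degree one. By the graded form of the structure theorem for modules over a principal ideal domain, $M$ is a direct sum of \emph{strings}. A string of \emph{length} $\lambda$ \emph{starting in degree} $s$ is a copy of $\K[u]/(u^\lambda)$ whose generator has degree $s$.

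\begin{definition}
A graded module $M$ has \emph{height at most $w$} if
\[
M_d\subseteq u^{2d-w}M\qquad\text{whenever }2d>w.
\]
\end{definition}

This property passes to direct sums. Raising all degrees by $s$ turns a module of height at most $w$ into one of height at most $w+2s$.

\begin{lemma}\label{lem:string}
Suppose that $M$ has height at most $w$. If a string of length $\lambda$ starting in degree $s$ is a direct summand of $M$, then $2s+\lambda-1\le w$.
\end{lemma}

\begin{proof}
The string contains a nonzero element of degree $d=s+\lambda-1$. This element does not lie in $u^\lambda M$, since the projection onto the string annihilates $u^\lambda M$. Hence $2d-w\le\lambda-1$, which is the assertion.
\end{proof}

\section{Sandwiches in Engel Lie algebras}\label{sec:main}

\subsection{A single bracket}

For $1\le\lambda,\mu\le n$ we set
\[
R_{\lambda,\mu}=\K[a,b]\big/\bigl(I+(a^\lambda,b^\mu)\bigr),\qquad
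\bar\lambda=\min(\lambda-1,\,n-2),
\]
and we regard $R_{\lambda,\mu}$ as a graded module through $u=a+b$.

To a linear form $\varphi$ on the homogeneous component $\K[a,b]_d$ we attach the sequence
\begin{equation}\label{eq:sequence}
P(i)=(-1)^i\varphi(a^ib^{d-i}),\qquad 0\le i\le d.
\end{equation}
With $\Delta P(i)=P(i+1)-P(i)$, the binomial theorem gives
\begin{equation}\label{eq:difference}
\varphi(u^Na^ib^{d-N-i})=(-1)^{i+N}\Delta^NP(i),\qquad 0\le i\le d-N.
\end{equation}
The next lemma translates the linearised Engel identity into this language.

\begin{lemma}[Two additional zeros]\label{lem:zeros}
Let $d\ge n-1$, and suppose that the sequence \eqref{eq:sequence} is given by a polynomial $P$ of degree less than $n$. Then
\[
\varphi(a^{d-n+1}g_a)=(-1)^{d}P(d+1),\qquad \varphi(b^{d-n+1}g_b)=P(-1).
\]
\end{lemma}

\begin{proof}
We have $g_a=\sum_{k=1}^n\binom nka^{n-k}b^{k-1}$, and symmetrically for $g_b$. Therefore
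\begin{align*}
\varphi(a^{d-n+1}g_a)&=(-1)^{d+1}\sum_{k=1}^n(-1)^k\binom nkP(d+1-k),\\
\varphi(b^{d-n+1}g_b)&=-\sum_{k=1}^n(-1)^k\binom nkP(k-1).
\end{align*}
Since $\Delta^nP=0$, each sum becomes zero when its missing term $k=0$ is included.
\end{proof}

\begin{proposition}\label{prop:bracket}
The module $R_{\lambda,\mu}$ has height at most $\bar\lambda+\bar\mu$.
\end{proposition}

\begin{proof}
Write $R=R_{\lambda,\mu}$ and $d_0=\lfloor(3n-3)/2\rfloor$. We first treat a degree $d\le d_0$ with $2d>\bar\lambda+\bar\mu$. In positive characteristic, \eqref{eq:char} gives $p\ge d_0+3$. Thus the integers $-1,0,\dots,d+1$ are always distinct in $\K$.

Put $N=\min(n,\,2d-\bar\lambda-\bar\mu)$. Since $u^nR=0$, it suffices to prove that $R_d\subseteq u^NR$. Let $\varphi$ be a linear form on $R_d$ which vanishes on $R_d\cap u^NR$. We regard it as a form on $\K[a,b]_d$ and show that it is zero.

By \eqref{eq:difference} and Newton's interpolation formula, the sequence \eqref{eq:sequence} is given by a polynomial $P$ of degree less than $N$. The relations $a^\lambda=b^\mu=0$ give
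\begin{equation}\label{eq:ranges}
P(i)=0\qquad\text{for }\lambda\le i\le d\quad\text{and for }0\le i\le d-\mu .
\end{equation}
If these two ranges meet, they cover $\{0,\dots,d\}$ and $\varphi=0$. Assume that they are disjoint. If $d\ge n-1$, Lemma~\ref{lem:zeros} also gives $P(d+1)=P(-1)=0$.

We count the zeros at the upper end. If $\lambda<n$, the first range in \eqref{eq:ranges} supplies at least $d-\lambda+1=d-\bar\lambda$ of them. If $\lambda=n$ and $d\ge n-1$, the zeros $n,\dots,d+1$ are $d-n+2=d-\bar\lambda$ in number. If $\lambda=n$ and $d<n-1$, then $d-\bar\lambda\le0$. In every case we have at least $d-\bar\lambda$ zeros. In the same way the lower end supplies at least $d-\bar\mu$ further zeros. Hence $P$ has at least $N$ distinct zeros, so $P=0$ and $\varphi=0$.

Finally, $2d_0-\bar\lambda-\bar\mu\ge(3n-4)-(2n-4)=n$. By the case already treated, $R_{d_0}\subseteq u^nR=0$. The ring $R$ is generated in degree one, so $R_d=0$ for all $d\ge d_0$. This covers the remaining degrees.
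\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
Let $D$ be an $n$-Engel derivation of $L$, and let $y_1,\dots,y_r\in L$ with $r\ge2$. Let $v$ be a commutator, with any bracketing, of the $r$ elements $D^{i_1}y_1,\dots,D^{i_r}y_r$, and put
\[
e=2(i_1+\dots+i_r)-r(n-2).
\]
If $e>0$, then $v\in D^eL$. In particular, $v=0$ if $e\ge n$.
\end{theorem}

\begin{proof}
A bracketing is a planar binary tree $T$, and we denote its number of leaves by $|T|$. We define graded modules $M_T$ recursively. If $T$ is a single leaf, $M_T=\K[u]/(u^n)$. If $T$ has branches $T_1$ and $T_2$, then
\[
M_T=(M_{T_1}\otimes M_{T_2})\big/\,I\cdot(M_{T_1}\otimes M_{T_2}),
\]
where $a$ and $b$ act through the two tensor factors and $u$ acts as $a+b$. In all cases $u^nM_T=0$.

Label the leaves by the $y_k$. At the leaf labelled $y_k$, send $u^i$ to $D^iy_k$, and at each internal vertex apply the bracket. By Lemma~\ref{lem:ideal} this defines a linear map $M_T\to L$ which intertwines $u$ and $D$. The commutator $v$ is the image of an element of degree $i_1+\dots+i_r$. It therefore suffices to show that $M_T$ has height at most $|T|(n-2)$ when $|T|\ge2$.

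We argue by induction. Decompose $M_{T_1}$ and $M_{T_2}$ into strings. A string of $M_{T_1}$, of length $\lambda$ and starting in degree $s$, satisfies
\[
2s+\bar\lambda\le|T_1|(n-2).
\]
Indeed, if $T_1$ is a leaf, then $s=0$ and $\bar\lambda=n-2$. Otherwise the inequality follows from the induction hypothesis and Lemma~\ref{lem:string}. Likewise, a string of $M_{T_2}$ of length $\mu$ starting in degree $t$ satisfies $2t+\bar\mu\le|T_2|(n-2)$.

The module $M_T$ is the direct sum, over all pairs of such strings, of the modules $R_{\lambda,\mu}$ with degrees raised by $s+t$. By Proposition~\ref{prop:bracket}, each summand has height at most
\[
\bar\lambda+\bar\mu+2s+2t\le|T|(n-2).\qedhere
\]
\end{proof}

The main result is the case $r=3$.

\begin{theorem}[Engel words are sandwiches]\label{thm:sandwich}
Let $L$ be an $n$-Engel Lie algebra, let $x\in L$, and put $D=\ad x$. Then
\begin{equation}\label{eq:product}
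(\ad D^iy)(\ad D^jz)=0\qquad\text{for all }y,z\in L\text{ and }i+j\ge2n-3.
\end{equation}
In particular, every element of the subspace $(\ad x)^{n-1}L$ is a sandwich. The same conclusions hold for any $n$-Engel derivation $D$ of any Lie algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inner} we may apply Theorem~\ref{thm:vanishing} to $[D^iy,[D^jz,w]]$, for any $w\in L$. Here
\[
e\ge2(2n-3)-3(n-2)=n,
\]
which proves \eqref{eq:product}. Taking $i=j=n-1$ and $z=y$ gives $(\ad D^{n-1}y)^2=0$. The characteristic is not $2$, so both conditions in \eqref{eq:sandwich} hold.
\end{proof}

For $j\le n$, let $E_j(L)$ be the linear span of the elements $(\ad x)^jy$ with $x,y\in L$.

\begin{corollary}\label{cor:series}
Let $L$ be $n$-Engel. Then
\[
0=E_n(L)\subseteq E_{n-1}(L)\subseteq\dots\subseteq E_2(L)\subseteq L
\]
is a series of ideals with $n-1$ factors. If $J\subseteq J'$ are consecutive terms, then $J'/J$ is spanned by sandwiches of $L/J$.
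\end{corollary}

\begin{proof}
Since $\K$ has more than $j$ elements, $E_j(L)$ contains the coefficient of $t$ in $(\ad(x+tx'))^jy$. Taking $x'=[z,x]$ shows that $[z,(\ad x)^jy]\in E_j(L)$. Thus $E_j(L)$ is an ideal.

For $3\le j\le n$ the quotient $L/E_j(L)$ is $j$-Engel, and \eqref{eq:char} holds with $j$ in place of $n$. By Theorem~\ref{thm:sandwich}, the images of the elements $(\ad x)^{j-1}y$ are sandwiches. Finally, every element of $L/E_2(L)$ is a sandwich.
\end{proof}

\subsection{Comparison with Kostrikin's descent}

Kostrikin's descent lemma \cite{Kos90} states the following. Suppose that $(\ad x)^m=0$ with $m\ge4$, in characteristic zero or $p>m$. Then $c=(\ad x)^{m-1}y$ satisfies $(\ad c)^{m-1}=0$. Each application lowers the index by one and multiplies the weight of the word by about $m-1$. When the index reaches three, the Engel identity is used again, at new elements, to obtain a sandwich. By contrast, Theorem~\ref{thm:sandwich} uses one word of weight $n$, and uses the Engel identity only to first order at $x$. The classical argument does cover the range $n<p\le(3n+1)/2$, which ours does not. That range includes the Lie algebras of groups of exponent $p$.

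\begin{remark}
Our bookkeeping with heights is a graded form of the monodromy filtration of a nilpotent operator, whose compatibility with tensor products in characteristic zero is classical \cite[\S1.6]{Del80}. That compatibility corresponds to Proposition~\ref{prop:bracket} with $\lambda-1$ and $\mu-1$ in place of $\bar\lambda$ and $\bar\mu$, and it needs only $D^n=0$. It yields $(\ad D^{n-1}y)^3=0$. It cannot yield \eqref{eq:product}, as one sees by taking $n=3$ and $D=\ad x$ for a nonzero nilpotent $x\in\mathfrak{sl}_2$. The improvement comes from Lemma~\ref{lem:zeros}.
\end{remark}

\section{Examples and sharpness}\label{sec:examples}

In this section $\K$ has characteristic zero. The following observation will be used twice to verify the Engel identity.

\begin{lemma}\label{lem:codim}
Let $L=\K x\oplus N$ be a finite-dimensional Lie algebra. If $(\ad(x+y))^nN=0$ for all $y\in N$, then $L$ is $n$-Engel.
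\end{lemma}

\begin{proof}
The operator $(\ad(x+y))^n$ also annihilates $x+y$, so it is zero. By homogeneity \eqref{eq:engel} holds outside the hyperplane $N$, and hence everywhere by Zariski density.
\end{proof}

\subsection{Brackets of two elements}

For $r=2$, Theorem~\ref{thm:vanishing} says that $[D^iy,D^jz]=0$ when $i+j>\lfloor(3n-5)/2\rfloor$. This threshold is exact.

\begin{example}\label{ex:two}
Let $n\ge3$, $S=\K[u]/(u^n)$ and $R=\K[a,b]/I$. Define a Lie algebra $N=S\oplus S\oplus R$ of class two by
\[
[(f_1,f_2,h),(f_1',f_2',h')]=\bigl(0,\,0,\,f_1(a)f_2'(b)-f_1'(a)f_2(b)\bigr).
\]
Multiplication by $u$ is a derivation $D$ of $N$. It satisfies \eqref{eq:linearised} because $u^n$, $g_a$ and $g_b$ lie in $I$. In the expansion of $(D+\ad y)^n$, the terms containing $\ad y$ at least twice vanish on $N$. By Lemma~\ref{lem:codim}, the semidirect product $\K D\ltimes N$ is $n$-Engel.

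It remains to see that $R_d\neq0$ for $d=\lfloor(3n-5)/2\rfloor$. Put $\rho=d-n+2=\lfloor(n-1)/2\rfloor$, and define $\varphi$ by \eqref{eq:sequence} with
\[
P(i)=\prod_{k=-1}^{\rho-2}(i-k)\,\prod_{k=n}^{d+1}(i-k).
\]
This polynomial has degree $2\rho<n$, and $P(n-1)\ne0$. The form $\varphi$ vanishes on the multiples of $a^n$ and $b^n$ by the location of the zeros, and on those of $u^n$ by \eqref{eq:difference}. It therefore vanishes on the multiples of $bg_a$ and $ag_b$. By Lemma~\ref{lem:zeros} it also vanishes on $a^{d-n+1}g_a$ and $b^{d-n+1}g_b$. Thus $\varphi$ is a nonzero form on $R_d$.
\end{example}

\subsection{An Engel word that is not a sandwich}

The next construction uses a product of differences to turn divided differences into polynomials. It is close in spirit to Kuzmin's lower bound in the Nagata--Higman theorem \cite{Kuz75}, which rests on antisymmetry in the exponents of a distinguished generator.

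\begin{proposition}\label{prop:lower}
For every $n\ge3$ there are an $n$-Engel Lie algebra $L$ and elements $x,y\in L$ such that $(\ad x)^{n-3}y$ is not a sandwich.
\end{proposition}

\begin{proof}
The case $n=4$ is treated in Appendix~\ref{app:four}, so assume that $n\neq4$. Put $m=\lfloor n/2\rfloor+1$ and
\[
(m_0,m_1,m_2,m_3)=(m,\ n+2-m,\ m,\ n+1-m).
\]
Then $m_i+m_j\le n+2$ for all $i<j$, and $m_0+m_3=n+1$. In the ring $C=\K[s_0,\dots,s_3]/(s_0^{m_0},\dots,s_3^{m_3})$ we consequently have
\begin{equation}\label{eq:powers}
(s_i-s_j)^{n+1}=0\quad(i<j),\qquad (s_0-s_3)^n=0.
\end{equation}
Let $\Phi$ be the product of the five differences $s_i-s_j$ with $i<j$ and $(i,j)\neq(0,3)$, and put $B=C/\operatorname{Ann}(\Phi)$. Consider $4\times4$ matrices over $B$, with rows and columns numbered from $0$ to $3$ and matrix units $e_{ij}$. Let $N$ be the space of strictly upper triangular matrices, let $x=\operatorname{diag}(s_0,\dots,s_3)$, and set $L=\K x+N$.

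We first check that $L$ is $n$-Engel. Let $X\in x+N$, and lift it to an upper triangular matrix over $\K[s_0,\dots,s_3]$ with diagonal $s_0,\dots,s_3$. Over the field of fractions, $X$ has distinct eigenvalues. Denote its spectral projections by $\pi_0,\dots,\pi_3$. For $k<l$,
\begin{equation}\label{eq:spectral}
(\ad X)^ne_{kl}=\sum_{i,j}(s_i-s_j)^n\,\pi_ie_{kl}\pi_j .
\end{equation}
The column vectors supported on $\{0,\dots,k\}$ form an $X$-invariant subspace with eigenvalues $s_0,\dots,s_k$. Hence column $k$ of $\pi_i$ is zero for $i>k$. For $i\le k$, Lagrange interpolation shows that this column becomes polynomial after multiplication by $\prod_{t\le k,\,t\ne i}(s_i-s_t)$. Similarly, row $l$ of $\pi_j$ is zero for $j<l$, and for $j\ge l$ it becomes polynomial after multiplication by $\prod_{t\ge l,\,t\ne j}(s_j-s_t)$.

Since $i\le k<l\le j$, the linear factors in these two products are pairwise non-proportional. None of them is $\pm(s_i-s_j)$ or $\pm(s_0-s_3)$. After multiplication by $\Phi$, each term of \eqref{eq:spectral} is therefore a polynomial matrix. It is divisible by $(s_i-s_j)^{n+1}$ if $(i,j)\ne(0,3)$, and by $(s_0-s_3)^n$ otherwise. By \eqref{eq:powers}, $(\ad X)^ne_{kl}=0$ over $B$. As $\ad X$ is $B$-linear, Lemma~\ref{lem:codim} applies.

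Now take $y=e_{01}+e_{23}$ and
\[
c=(\ad x)^{n-3}y=(s_0-s_1)^{n-3}e_{01}+(s_2-s_3)^{n-3}e_{23}.
\]
Since $c^2=0$, we obtain
\[
[c,[c,e_{12}]]=-2(s_0-s_1)^{n-3}(s_2-s_3)^{n-3}e_{03}.
\]
This is nonzero precisely when the polynomial
\begin{equation}\label{eq:top}
(s_0-s_1)^{n-2}(s_2-s_3)^{n-2}\cdot(s_0-s_2)(s_1-s_2)(s_1-s_3)
\end{equation}
is nonzero in $C$. We compute its coefficient at $\prod_is_i^{m_i-1}$. This monomial has degree $n$ in $s_0,s_1$ and degree $n-1$ in $s_2,s_3$. The only terms of the last three factors of \eqref{eq:top} that contribute are thus
\[
-s_1^2s_2-s_0s_1s_2-s_0s_1s_3 .
\]
With $\alpha=\binom{n-2}{m-2}$ and $\alpha'=\binom{n-2}{m-1}$, the coefficient is $\alpha(2\alpha'-\alpha)$. If $n$ is odd, then $\alpha'=\alpha$ and the coefficient is $\alpha^2$. If $n$ is even, then $\alpha'=\alpha(m-2)/(m-1)$ and the coefficient is $\alpha^2(m-3)/(m-1)$, where $m\ge4$. In both cases it is nonzero.
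\end{proof}

\begin{remark}
Let $j(n)$ be the least integer $j\ge0$ such that $(\ad x)^jy$ is a sandwich for all $x,y$ in every $n$-Engel Lie algebra of characteristic zero. If an exponent has this property, so does every larger one, by substituting $[x,y]$ for $y$. Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:lower} therefore give
\[
n-2\le j(n)\le n-1 .
\]
Linear weight is also the correct order for words of any other shape. The free $n$-Engel algebra of infinite rank agrees with the free Lie algebra in degrees at most $n$, so it has no nonzero sandwich of degree less than $n/2$.
\end{remark}

\appendix

\section{The case $n=4$ of Proposition~\ref{prop:lower}}\label{app:four}

Let $F$ be the free Lie algebra on $x,y,w$, and put $U=\K x\oplus\K y$. The component $F_{4,1}$ of degree four in $U$ and degree one in $w$ is isomorphic to $U^{\otimes4}$, by
\[
v_1\otimes\dots\otimes v_4\longmapsto(\ad v_1)\cdots(\ad v_4)w .
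\]
The element $[[x,y],[[x,y],w]]$ corresponds to $(x\otimes y-y\otimes x)^{\otimes2}$. It is thus a nonzero $\mathrm{SL}(U)$-invariant.

The $4$-Engel identity has degree five. Its consequences in $F_{4,1}$ are therefore spanned by the values of its full linearisation at $w$ and four elements of $U$. According to the position of $w$, these values span homomorphic images of the $\mathrm{SL}(U)$-modules
\[
S^4U\qquad\text{and}\qquad S^3U\otimes U\cong S^4U\oplus S^2U .
\]
Neither module has a trivial constituent. Hence $[[x,y],[[x,y],w]]$ is nonzero in the free $4$-Engel algebra, and $[x,y]$ is not a sandwich there. \qed

\begin{thebibliography}{dET26}

\bibitem[AR86]{AR86}
S.~I. Adian and N.~N. Repin, \emph{An exponential lower bound for the nilpotency class of Engel Lie algebras}, Mat. Zametki \textbf{39} (1986).

\bibitem[Del80]{Del80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

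\bibitem[dET26]{dET26}
C.~d'Elb\'ee and G.~Traustason, \emph{Wilson conjecture for omega-categorical Lie algebras, the Kostrikin case}, arXiv:2612.00351 (2026).

\bibitem[Hig54]{Hig54}
P.~J. Higgins, \emph{Lie rings satisfying the Engel condition}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 8--15.

\bibitem[Kos59]{Kos59}
A.~I. Kostrikin, \emph{On the Burnside problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{23} (1959), 3--34.

\bibitem[Kos90]{Kos90}
A.~I. Kostrikin, \emph{Around Burnside}, Springer, Berlin, 1990.

\bibitem[Kuz75]{Kuz75}
E.~N. Kuzmin, \emph{On the Nagata--Higman theorem}, in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

\bibitem[KZ90]{KZ90}
A.~I. Kostrikin and E.~I. Zelmanov, \emph{A theorem on sandwich algebras}, Trudy Mat. Inst. Steklov. \textbf{183} (1990), 106--111.

\bibitem[VL25]{VL25}
M.~Vaughan-Lee, \emph{On Zel'manov's global nilpotence theorem for Engel Lie algebras}, arXiv:2507.21677 (2025).

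\bibitem[VZ93]{VZ93}
M.~Vaughan-Lee and E.~I. Zelmanov, \emph{Upper bounds in the restricted Burnside problem}, J. Algebra \textbf{162} (1993), 107--145.

\bibitem[Zel88]{Zel88}
E.~I. Zelmanov, \emph{On Engel Lie algebras}, Sibirsk. Mat. Zh. \textbf{29} (1988), no.~5, 112--117.

\end{thebibliography}

\end{document}
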